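\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bx}{\overline x}

\newtheorem{lm}{Lemma}[section]
\newtheorem{tm}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cl}[lm]{Corollary}
\newtheorem*{tm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Ex}[lm]{Example}

\begin{document}

\title[Morava K-theory of orthogonal and spinor groups]{Topological Morava K-theory\\ of orthogonal and spinor groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multiplication and the co-multiplication in the topological Morava K-theory of $\SO(m)$ and $\Spin(m)$ at the prime $2$, for every $m$ and every height. The answer is given by closed formulas, which come from the action of the orthogonal group on the real projective space.
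\end{abstract}

\maketitle

\section*{Introduction}

The mod $p$ cohomology of the simple compact Lie groups has been known, together with its co-multiplication, since the 1970s; see~\cite{Borel,IKT}. The complex K-theory of a simply connected group is an exterior algebra by a theorem of Hodgkin~\cite{Hod}. The Morava K-theories $\mathrm K(n)$ interpolate between these two theories, and for them much less is known. Among the simply connected simple groups, torsion occurs in the five exceptional groups, studied for instance in~\cite{HMNS,MN}, and in a single infinite family, the spinor groups. For this family the only relevant prime is $2$, at which $\mathrm K(n)$ is not a commutative ring spectrum.

The additive structure of $\mathrm K(n)^*(\SO(m))$ and $\mathrm K(n)^*(\Spin(m))$ was found by Rao~\cite{R90} and Nishimoto~\cite{Nis}. Rao used partial information on the Pontryagin product to show that $\Spin(m)$ is not homotopy nilpotent for $m\geq7$~\cite{R93}, and he computed both the product and the co-product when $m=2^{n+1}-1$~\cite{R97}. The stable groups were treated by Kitchloo, Laures and Wilson~\cite{KLW}. More recently Geldhauser, Lavrenov, Petrov and Sechin~\cite{GLPS1,GLPS2} computed the Hopf algebra structure of the {\it algebraic} Morava K-theory of the split group $\SO_m$, starting from Rao's case for the co-multiplication. They showed that it embeds into the topological theory, where it lies in even degrees, and applied it to the $J$-invariant. They also record that, for general $m$, neither the product nor the co-product of the topological theory is known.

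This article solves that problem. Put $N=2^n$, $v=v_n$, and
\begin{gather*}
J=\{0<j<m\mid j\text{ is even and }j<2N,\text{ or }j\text{ is odd and }j>m-2N\},\\
q=\max\big(0,\lceil m/2\rceil-N\big).
\end{gather*}

\begin{tm*}[Theorem~\ref{main}]
The square-free ordered monomials in certain classes $x_j$ of degree $j$ $(j\in J)$ and $z_i$ of degree $4i-1$ $(1\leq i\leq q)$ form a basis of $\mathrm K(n)^*(\SO(m))$. The $z_i$ are central, primitive and of square zero, the $x_j$ with $j$ even are central, and
\begin{gather*}
x_ix_j+x_jx_i=v\,x_{i+N-1}\,x_{j+N-1}\qquad(i,j\text{ odd}),\\
x_j^2=x_{2j}+v\sum_{\substack{0<a<b\\ a+b=j+N-1}}x_{2a}\,x_{2b},\\
\Delta(x_j)=x_j\otimes1+1\otimes x_j+v\sum_{a=0}^{N-1}x_{2a}\otimes x_{j+2N-2-2a}
\end{gather*}
for $i,j\in J$. Here $x_l=0$ for positive $l\notin J$, and $x_0$ is the polynomial~\eqref{x0}.
\end{tm*}

\begin{tm*}[Theorem~\ref{spin}]
Let $m\geq3$. If $m>2^n$, then $\mathrm K(n)^*(\Spin(m))$ is the quotient of $\mathrm K(n)^*(\SO(m))$ by the ideal generated by one explicit class $e_1$ of degree $2$. If $m\leq2^n$, then it is isomorphic to $\mathrm H^*(\Spin(m);\F)\otimes\F[v^{\pm1}]$ as an algebra and a co-algebra.
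\end{tm*}

The co-multiplication has a simple meaning. For even $m\geq2N$ the Morava K-theory of $\RP^{m-1}$ is a free module over $\F[v^{\pm1}][h]/(h^N)$ on $1$ and an odd class $u$. The group $\SO(m)$ fixes $h$ and acts on $u$ by an affine substitution $u\mapsto\chi u+\eta$. The classes $vx_j$ are the coefficients of $\chi-1$ and $\eta$, and $\Delta$ is the law of composition of such substitutions. The formula of~\cite{GLPS2}, with its sum over a $2$-adic valuation, is what the identity $\Delta\chi=\chi\otimes\chi$ becomes after factoring $\chi$ into binomials (Proposition~\ref{even}).

The use of a co-action follows Petrov and Semenov~\cite{PS}, who studied the co-action of the oriented cohomology of a split group on quadrics and other flag varieties. The classes $z_i$ are detected on Bott's generating variety~\cite{Bott}. The proofs do not depend on the computations of Rao and Nishimoto, and they recover the ranks found there. Exceptional, projective and half-spin groups are not treated here.

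Section~\ref{s1} collects the background. In Section~\ref{s2} we construct the generators, find their co-products and prove that they give a basis. Section~\ref{s3} contains the multiplicative relations, and Section~\ref{s4} deals with spinor groups.

\section{Morava K-theory at the prime $2$}\label{s1}

\subsection{Conventions}\label{conv}

Fix $n\geq1$ and $N=2^n$. We write $K$ and $k$ for the periodic and the connective topological Morava K-theory of height $n$ at the prime $2$, with either of the two standard multiplications, and $H$ for mod $2$ cohomology. Thus $k^*=\F[v]$ and $K^*=\F[v^{\pm1}]$, with $v$ of degree $2-2N$. Ranks and tensor products of $K^*$-modules are taken over the graded field $K^*$. A class in $k^*(X)$ and its image in $K^*(X)$ are denoted by the same letter, and identities are meant in $K^*(X)$ unless stated otherwise.

We use the following facts for finite complexes; see~\cite[Chapter~4]{Rav} for the first three and~\cite{Wue,Str} for the last.

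\begin{enumerate}
\item[(K1)] There is a distinguished triangle
$$\Sigma^{2N-2}k\xrightarrow{\ v\ }k\xrightarrow{\ \rho\ }H\xrightarrow{\ \beta\ }\Sigma^{2N-1}k,$$
where $\rho$ is a ring map and $\rho\beta$ is the Milnor operation $Q_n$. One has $K^*(X)=k^*(X)[v^{-1}]$, $k^d(X)=0$ for $d>\dim X$, and $k_d(X)=0$ for $d<0$. By the Atiyah--Hirzebruch spectral sequence, $\rk K^*(X)$ is at most the dimension of the homology of $Q_n$ on $H^*(X)$.
\item[(K2)] The cross product $K^*(X)\otimes K^*(Y)\to K^*(X\times Y)$ is bijective.
\item[(K3)] There is a complex orientation $\mathrm{MU}\to k$. Its formal group law is $x+y+v(xy)^{N/2}$ up to terms of degree at least $2N-1$, and $[2](x)=vx^N+\cdots$.
\item[(K4)] There is a stable $\F[v]$-linear derivation $Q$ of degree $N-1$ on $k^*(-)$ and $K^*(-)$. It vanishes on classes coming from $\mathrm{MU}$, satisfies $\rho Q=Q_{n-1}\rho$, and
$$ab+ba=v\,Q(a)\,Q(b).$$
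\end{enumerate}

In particular, classes killed by $Q$ are central, and
\begin{equation}\label{square}
\Big(\sum_\alpha y_\alpha\Big)^2=\sum_\alpha y_\alpha^2+v\sum_{\alpha<\alpha'}Q(y_\alpha)\,Q(y_{\alpha'}).
\end{equation}
For a compact Lie group $G$ the group law induces a ring homomorphism
$$\Delta\colon K^*(G)\to K^*(G\times G)=K^*(G)\otimes K^*(G).$$
The target carries the cup product, which by (K4) is determined by the product of $K^*(G)$ and by $Q$. We abbreviate $y'=y\otimes1$, $y''=1\otimes y$ and $\widetilde\Delta y=\Delta y-y'-y''$.

\subsection{Cohomology of orthogonal groups}\label{ordinary}

Let $m\geq2$, $G=\SO(m)$ and $P=\RP^{m-1}$, and let $t\in H^1(P)$ be the generator. Define $J=J_m$ and $q$ as in the Introduction. Let $\iota\colon P\to G$ send a line to the corresponding reflection composed with a fixed reflection, and let $\iota_s\colon P^s\to G$ be the product of $s$ copies of $\iota$.

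Denote by $\bx_j\in H^j(G)$, $0<j<m$, the cohomology suspension of the Stiefel--Whitney class $w_{j+1}$, and put $\bx_j=0$ for other $j$. The following is classical~\cite{Borel},~\cite[Section~3.D]{Hat}. The $\bx_j$ span the primitive elements, their square-free monomials form a basis of $H^*(G)$, and $\iota^*\bx_j=t^j$. The Pontryagin ring $H_*(G)$ is an exterior algebra. As primitive elements are detected by $\iota^*$, one has
$$\bx_j^2=\bx_{2j},\qquad Q_n\bx_j=j\,\bx_{j+2N-1}.$$

\begin{lm}\label{bound}
One has $\rk K^*(G)\leq2^{|J|+q}$.
\end{lm}

\begin{proof}
Filter $H^*(G)$ by the length of monomials. The operation $Q_n$ respects this increasing filtration, and the associated graded algebra is exterior on the $\bx_j$. The indices outside $J$ form $q$ pairs $(j,j+2N-1)$ with $j$ odd. So the graded complex is the tensor product of the algebras $\Lambda(\bx_j)$, $j\in J$, with zero differential, and of $q$ complexes $\Lambda(\bx_j,Q_n\bx_j)$. The homology of each factor has dimension $2$. Now apply (K1).
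\end{proof}

\subsection{Real projective spaces}

Let $h\in k^2(P)$ be the first Chern class of the complexified tautological line bundle. Then $\rho(h)=t^2$, and $h^N=0$ in $K^*(P)$ because $[2](h)=0$.

\begin{lm}\label{proj}
\
\begin{enumerate}
\item For $j\in J\cup\{0\}$ the generator of $H_j(P)$ lifts to a class $b_j\in k_j(P)$.
\item If $d>0$ and $y\in k^{2d}(P)$ has $\rho(y)=\varepsilon t^{2d}$ with $\varepsilon\in\F$, then $y=\varepsilon h^d$ in $K^*(P)$.
\item Let $m\geq2N$ be even. Then $t^{m-2N+1}$ lifts to a class $u\in k^{m-2N+1}(P)$. The classes
$$t_{2i}=h^i,\qquad t_{m-2N+1+2i}=uh^i\qquad(0\leq i<N),$$
indexed by $J\cup\{0\}$, form a basis of $K^*(P)$, and the $b_j$ can be chosen dual to them. Moreover, $Qt_j=0$ for even $j$ and $Qt_j=h^{(j+N-1)/2}$ for odd $j$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) For odd $j$ take the fundamental class of the stably complex manifold $\RP^j$. For even $j\leq2N-2$ the obstruction lies in $k_{j-2N+1}(P)=0$.

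(2) The powers of $h$ lift all even classes of $H^*(P)$. Applying (K1) repeatedly, we see that $y-\varepsilon h^d$ is a sum of terms $v^ih^{d+i(N-1)}$ with $i\geq1$. These vanish in $K^*(P)$.

(3) The obstruction to the existence of $u$ lies in $k^m(P)=0$. The matrix $\langle t_i,b_j\rangle$ over $\F[v]$ has homogeneous entries and is the identity modulo $v$, so it is unitriangular. Hence the $t_i$ are independent, and we may modify the $b_j$ to be dual to them. The homology of $Q_n$ on $H^*(P)$ has the basis $t^j$, $j\in J\cup\{0\}$, so the $t_i$ span by (K1). The last claim follows from (K4) and~(2).
\end{proof}

\section{Generators and the co-multiplication}\label{s2}

\subsection{Statement of results}

\begin{tm}\label{main}
For $n\geq1$ and $m\geq2$ there are classes $x_j\in K^j(\SO(m))$, $j\in J$, and $z_i\in K^{4i-1}(\SO(m))$, $1\leq i\leq q$, whose square-free ordered monomials form a basis of $K^*(\SO(m))$ and which have the following properties. Put $x_l=0$ for positive $l\notin J$, and
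\begin{equation}\label{x0}
x_0=v\,(1+vx_{2N-2})\sum_{\substack{0<a<b\\ a+b=N-1}}x_{2a}\,x_{2b}.
\end{equation}
Then $\widetilde\Delta z_i=0$, $Qz_i=0$, $z_i^2=0$, and for $j\in J$
\begin{gather}
\widetilde\Delta x_j=v\sum_{a=0}^{N-1}x_{2a}\otimes x_{j+2N-2-2a},\label{comult}\\
Qx_j=j\,x_{j+N-1},\label{bock}\\
x_j^2=x_{2j}+v\sum_{\substack{0<a<b\\ a+b=j+N-1}}x_{2a}\,x_{2b}.\label{mult}
\end{gather}
\end{tm}

The commutators listed in the Introduction follow from~\eqref{bock} and (K4). These rules reduce any word to the basis. Indeed, a commutator or a square of odd generators is a polynomial in even ones, and the square of an even generator is a polynomial in even generators of larger index. Thus the theorem describes both structures completely. The next statement is read off from it.

\begin{cl}\label{ranges}
For $m\leq N$ one has $K^*(\SO(m))\cong H^*(\SO(m))\otimes_{\F}K^*$ as an algebra and a co-algebra, and $Q=0$. The ring $K^*(\SO(m))$ is non-commutative exactly when $N+3\leq m\leq3N-4$. For $m\geq3N-1$ it is a commutative Hopf algebra, and it is exterior over the subalgebra generated by $x_2,x_4,\ldots,x_{2N-2}$.
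\end{cl}

In this section we define $x_0$ along with the other $x_j$ and prove everything in Theorem~\ref{main} except~\eqref{x0} and~\eqref{mult}.

\subsection{The action on the projective space}

Let $\mu\colon G\times P\to P$ be the action. The tautological bundle is equivariant, so $\mu^*t=1\otimes t$ and $\mu^*h=1\otimes h$. The action is therefore invisible in mod $2$ cohomology. It is, however, visible on $u$.

\begin{prop}\label{coaction}
Let $m\geq2N$ be even. There are classes $x_j\in k^j(G)$, $j\in J\cup\{0\}$, with $\rho(x_j)=\bx_j$ and
\begin{equation}\label{act}
\mu^*u=1\otimes u+v\sum_{j\in J\cup\{0\}}x_j\otimes t_{m-1-j}.
\end{equation}
They satisfy~\eqref{comult} and~\eqref{bock}, also for $j=0$.
\end{prop}

\begin{proof}
Put $d=m-2N+1$ and $Z=G\times P$. Let $Y$ be the mapping torus of the homeomorphism $\varphi(g,\ell)=(g,g\ell)$ of $Z$. Then $Y$ is the projectivization of the vector bundle $V$ over $G\times S^1$ obtained from $G\times[0,1]\times\mathbb R^m$ by gluing the two ends over $g$ by means of $g$. By the definition of the suspension, $w_{j+1}(V)=s\,\bx_j$, where $s$ generates $H^1(S^1)$. The class $t$ extends to $Y$ as the Stiefel--Whitney class of the tautological line bundle. Since $d$ is odd, in $H^*(Y)$ we have
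\begin{equation}\label{key}
Q_n(t^d)=t^m=s\sum_j\bx_j\,t^{m-1-j}.
\end{equation}

The middle square of the following diagram of spectra commutes, so it extends to a morphism of distinguished triangles:
$$
\begin{CD}
Z_+@>{\varphi-1}>>Z_+@>>>Y_+@>{\partial}>>\Sigma Z_+\\
@V{\xi}VV@V{1\times u}VV@V{t^d}VV@V{\Sigma\xi}VV\\
\Sigma^{m-1}k@>{v}>>\Sigma^dk@>{\rho}>>\Sigma^dH@>{\beta}>>\Sigma^mk.
\end{CD}
$$
Thus $\mu^*u-1\times u=v\xi$ and $\partial^*\rho(\xi)=Q_n(t^d)$. In mod $2$ cohomology $\partial^*$ is injective, because $\varphi^*=\mathrm{id}$, and $\partial^*(y|_Z)=sy$ for $y\in H^*(Y)$. So~\eqref{key} gives $\rho(\xi)=\sum_j\bx_j\otimes t^{m-1-j}$.

The set $J\cup\{0\}$ is stable under $j\mapsto m-1-j$. Define $x_j$ as the slant product $\xi/b_{m-1-j}$, with the dual classes of Lemma~\ref{proj}\,(3). Then $\rho(x_j)=\bx_j$, and~\eqref{act} holds by (K2).

Separating even and odd $j$, we write~\eqref{act} as $\mu^*u=\chi(h)u+\eta(h)$, where
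$$
\chi(T)=1+v\sum_{r=0}^{N-1}x_{2N-2-2r}\,T^r,\qquad\eta(T)=v\sum_{r=0}^{N-1}x_{m-1-2r}\,T^r.
$$
The class $h$ is central and invariant. Hence associativity of the action gives
$$
\Delta\chi=\chi\otimes\chi,\qquad\Delta\eta=\eta\otimes1+\chi\otimes\eta\pmod{T^N},
$$
and this is~\eqref{comult}. Finally, $Qu$ is a power of $h$, so $Q$ kills $\mu^*u-1\otimes u$. This means that
$$
\sum_jQx_j\otimes t_{m-1-j}=\sum_{j\text{ even}}x_j\otimes h^{(m+N-2-j)/2}.
$$
Comparing coefficients we obtain~\eqref{bock}.
\end{proof}

For arbitrary $m$ let $M$ be the least even integer with $M\geq\max(m,2N)$. Then $J_m=\{j\in J_M\mid j<m\}$. We define the $x_j$ on $\SO(m)$ by restriction from $\SO(M)$.

\begin{lm}\label{restrict}
For $j\in J_M$ with $j\geq m$ the class $x_j$ restricts to zero in $K^*(\SO(m))$.
\end{lm}

\begin{proof}
Assume $m<M$. The subgroup $\SO(m)$ fixes pointwise a subspace $P_0=\RP^{M-m-1}$ of $\RP^{M-1}$. Either $M-m=1$ or $M=2N$, so $t_i$ is defined for all $0\leq i<M-m$. These classes lift a basis of $H^*(P_0)$, hence they form a basis of $K^*(P_0)$. The other $t_i$ vanish on $P_0$ by (K1). Restricting~\eqref{act} to $\SO(m)\times P_0$ we get $x_j=0$ whenever $M-1-j<M-m$.
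\end{proof}

Consequently~\eqref{comult} and~\eqref{bock} hold for all $m$, and it will suffice to prove~\eqref{x0} and~\eqref{mult} for even $m\geq2N$.

\subsection{Suspended Chern classes}

Let $z_i$ be the restriction to $G\subset\mathrm U(m)$ of the cohomology suspension of the Chern class of degree $4i$. It is primitive. It comes from an odd class in the torsion-free ring $\mathrm{MU}^*(\mathrm U(m))$, so $z_i^2=0$ and $Qz_i=0$. Moving the eigenvalue $-1$ of a reflection to $1$ along the unit circle shows that $\iota$ is null-homotopic in $\mathrm U(m)$. Therefore
\begin{equation}\label{null}
\iota_s^*z_i=0\qquad\text{for all }s\text{ and }i.
\end{equation}

Let $X\subset\mathbb{CP}^{m-1}$ be the quadric of isotropic lines $L\subset\mathbb C^m$. To $\zeta\in S^1$ and $L\in X$ assign the rotation acting by $\zeta$ on $L$, by $\zeta^{-1}$ on $\overline L$, and trivially on the orthogonal complement $W$ of $L\oplus\overline L$. This defines a map $\kappa\colon\Sigma X_+\to G$.

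\begin{lm}\label{quadric}
The classes $\kappa^*z_1,\ldots,\kappa^*z_q$ are linearly independent.
\end{lm}

\begin{proof}
After one more suspension, $\kappa^*z_i$ is the $2i$-th Chern class of the bundle
$$(L\otimes\mathcal H)\oplus(\overline L\otimes\overline{\mathcal H})\oplus W$$
on $S^2\times X$, where $\mathcal H$ is the Hopf bundle. Let $y$ and $s$ be the first Chern classes of $L$ and $\mathcal H$. As $s^2=0$, the first Chern class of $L\otimes\mathcal H$ is $y+sf(y)$ for a series $f$ with $f(0)=1$. By (K3), the series $g(y)=[-1](y)$ equals $y+vy^N+O(y^{2N-1})$, so its derivative is $\dot g(y)=1+O(y^{2N-2})$. Since $L\oplus\overline L\oplus W$ is trivial, the Chern polynomial of our bundle is
$$
1+sf(y)\Big(\frac{T}{1+yT}+\frac{\dot g(y)\,T}{1+g(y)T}\Big).
$$
So $\kappa^*z_i$ corresponds to
$$f(y)\big(y^{2i-1}+\dot g(y)\,g(y)^{2i-1}\big)=vy^{2i+N-2}+\cdots\in K^*(X).$$
The push-forward to $\mathbb{CP}^{m-1}$ multiplies a series in $y$ by $[-2](y)=vy^N+\cdots$. We obtain $v^2y^{2i+2N-2}+\cdots$ in $K^*[y]/(y^m)$. For $1\leq i\leq q$ these leading exponents are distinct and less than $m$.
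\end{proof}

By the lemma there are homogeneous $K^*$-linear forms $\delta_1,\ldots,\delta_q$ on $K^*(G)$ which factor through $\kappa^*$, vanish on $1$, and are dual to the $z_i$. They vanish on even classes, because $X$ has only even cells. They vanish on products of two reduced classes, because $\Sigma X_+$ is a suspension. Put $D_i=(\mathrm{id}\otimes\delta_i)\Delta$. As $z_j$ is central and primitive,
\begin{equation}\label{der}
D_i(yz_j)=D_i(y)\,z_j+\delta_i(z_j)\,y\qquad\text{for all }y\in K^*(G).
\end{equation}

\subsection{A basis}

For $I\subseteq J$ and $E\subseteq\{1,\ldots,q\}$ let $x_I$ and $z_E$ be the corresponding ordered products. Let $A\subseteq K^*(G)$ be the linear span of the $x_I$, and let $\mathfrak z$ be the ideal generated by $z_1,\ldots,z_q$.

\begin{prop}\label{basis}
The monomials $x_Iz_E$ form a basis of $K^*(G)$, and $\mathfrak z=\bigcap_s\ker\iota_s^*$.
\end{prop}

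\begin{proof}
For $I'=\{j_1<\cdots<j_s\}\subseteq J$ consider
$$\langle\iota_s^*x_I,\ b_{j_1}\times\cdots\times b_{j_s}\rangle\in\F[v].$$
Modulo $v$ this is the coefficient of $T_1^{j_1}\cdots T_s^{j_s}$ in $\prod_{i\in I}(T_1^i+\cdots+T_s^i)$. It is $0$ if $|I|<|I'|$, and for $|I|=|I'|$ it is non-zero exactly when $I=I'$. So the matrix of these pairings has non-zero determinant. Hence the $x_I$ are independent, and no non-zero element of $A$ is killed by all $\iota_s^*$. In particular $A\cap\mathfrak z=0$ by~\eqref{null}.

Suppose $\sum_Ea_Ez_E=0$, where the $a_E\in A$ are not all zero. Choose a minimal $E$ with $a=a_E\neq0$ and multiply by all $z_i$ with $i\notin E$. We get $az_1\cdots z_q=0$. Applying $D_q$ and~\eqref{der} gives
$$\big(a+D_q(a)z_q\big)\,z_1\cdots z_{q-1}=0.$$
Repeating with $D_{q-1},\ldots,D_1$ we find that $a\in\mathfrak z$, a contradiction. So the $x_Iz_E$ are independent, and they span by Lemma~\ref{bound}. Finally $K^*(G)=A\oplus\mathfrak z$, which gives the second claim.
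\end{proof}

\section{Computation of the multiplication}\label{s3}

\subsection{A vanishing criterion}

\begin{lm}\label{crit}
Let $y\in K^*(G)$ satisfy $\Delta y\in K^{\ev}(G)\otimes K^{\ev}(G)$ and $\iota_s^*y=0$ for all $s$. Then $y=0$. In particular, an even primitive class killed by $\iota^*$ is zero.
\end{lm}

\begin{proof}
By Proposition~\ref{basis} we have $y=\sum_{E\neq\emptyset}a_Ez_E$ with $a_E\in A$. If $y\neq0$, take a non-zero term with $d=|E|$ minimal, and let $i\in E$. By~\eqref{der},
$$
D_iy\equiv\sum_{|E'|=d,\ i\in E'}a_{E'}\,z_{E'\setminus\{i\}}\not\equiv0\pmod{\mathfrak z^d}.
$$
But $D_iy=0$, because $\delta_i$ kills even classes.
\end{proof}

\begin{lm}\label{top}
Let $m\geq2N$ be even. If a class $y\in k^{2N-2}(G)$ is primitive in $K^*(G)$, then it is zero in $K^*(G)$.
\end{lm}

\begin{proof}
The class $y$ pairs to zero with any Pontryagin product of two reduced classes of $k_*(G)$. All classes of $H_i(G)$ with $i\leq2N-2$ lift to $k_i(G)$, so $\rho(y)$ is primitive. Thus $\rho(y)=\varepsilon\,\bx_{2N-2}$ with $\varepsilon\in\F$.

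Let $\alpha=\iota_*b_{2N-2}$, a reduced class. Since $H_*(G)$ is exterior, $\alpha^2=v\alpha_1$ for some $\alpha_1\in k_{2N-2}(G)$. By~\eqref{comult} we have $\widetilde\Delta x_{2N-2}=v\,x_{2N-2}\otimes x_{2N-2}$. Hence $\langle x_{2N-2},\alpha^2\rangle=v$ and $\langle\bx_{2N-2},\rho(\alpha_1)\rangle=1$. On the other hand $\langle y,\alpha^2\rangle=0$, so $\varepsilon=\langle\rho(y),\rho(\alpha_1)\rangle=0$. Now $\iota^*y=0$ by Lemma~\ref{proj}\,(2), and Lemma~\ref{crit} applies.
\end{proof}

\subsection{Squares}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove~\eqref{x0} and~\eqref{mult}, and we may assume that $m\geq2N$ is even. Put $c_r=vx_{2N-2-2r}$ for $0\leq r<N$. These classes are central, and~\eqref{comult} reads
\begin{equation}\label{cc}
\Delta x_j=x_j'+x_j''+\sum_{r=0}^{N-1}c_r'\,x_{j+2r}'',\qquad\Delta c_s=c_s'+c_s''+\sum_{r=0}^sc_r'\,c_{s-r}''.
\end{equation}

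{\it Step~1. We have $x_j^2=0$ for $j\geq N$.} For such $j$ all terms of $\Delta x_j$ are central by~\eqref{bock}. The class $y=c_0^2$ satisfies $\Delta y=y'+y''+y'y''$ and $\iota^*y=v^2h^{2N-2}=0$. So $\iota_s^*y=0$ for all $s$, and $c_0^2=0$ by Lemma~\ref{crit}.

Now we use descending induction on $j\geq N$. By~\eqref{cc} and the inductive hypothesis, $x_j^2$ is primitive. Also $\iota^*x_j^2=h^j=0$ by Lemma~\ref{proj}\,(2). Hence $x_j^2=0$. This is~\eqref{mult} for $j\geq N$, and it shows that
\begin{equation}\label{small}
c_r^2=0\qquad\text{for }2r<N.
\end{equation}

{\it Step~2. The co-product of the right-hand side.} For $0\leq r<N$ put
$$\gamma_r=c_r+\sum_{a<b,\ a+b=r}c_ac_b.$$
For $j<N$ the identity~\eqref{mult} says that $vx_j^2=\gamma_{N-1-j}$. Let $\sigma_2$ denote the second elementary symmetric function of a finite family, and let
$$\tau_s=\sigma_2\big(c_s',\ c_s'',\ c_0'c_s'',\ c_1'c_{s-1}'',\ldots,\ c_s'c_0''\big).$$
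We claim that
\begin{equation}\label{gamma}
\widetilde\Delta\gamma_r=0\ \text{ for odd }r,\qquad\widetilde\Delta\gamma_{2s}=\tau_s.
\end{equation}

We compute modulo $T^N$. Put $c=\sum c_rT^r$ and $p=\sum_{a<b}c_ac_bT^{a+b}$, so that $\sum\gamma_rT^r=c+p$. Consider the family consisting of all $c_a'T^a$, all $c_b''T^b$ and all $c_a'c_b''T^{a+b}$. Grouping its members by the exponent of $T$ and using~\eqref{cc}, we see that its $\sigma_2$ equals $\Delta p+\sum_s\tau_sT^{2s}$.

On the other hand, every member has square zero by~\eqref{small}. In particular $c'^2=c''^2=0$, and $\sigma_2$ of the third subfamily is $2p'p''=0$. Therefore $\sigma_2$ of the whole family is also
$$p'+p''+c'c''+(c'+c'')\,c'c''=p'+p''+c'c''.$$
As $\widetilde\Delta c=c'c''$, we get $\widetilde\Delta(c+p)=\sum_s\tau_sT^{2s}$, which is~\eqref{gamma}.

{\it Step~3. The identity~\eqref{mult} for $j<N$.} We square the first formula of~\eqref{cc} using~\eqref{square}. Each $c_r'x_{j+2r}''$ has square zero by Step~1, since either $2r<N$ or $j+2r\geq N$.

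If $j$ is even, all terms are killed by $Q$, and $x_j^2$ is primitive. If $j$ is odd, write $N-1-j=2s$. By~\eqref{bock}, the class $vQx_{j+2r}$ equals $c_{s-r}$ for $r\leq s$ and vanishes for $r>s$. Hence $\widetilde\Delta(vx_j^2)=\tau_s$.

In both cases $x_j^2+v^{-1}\gamma_{N-1-j}$ is primitive by~\eqref{gamma}. It comes from a class in $k^{2j}(G)$ with reduction $\bx_j^2+\bx_{2j}=0$. So it vanishes by Lemmas~\ref{proj}\,(2) and~\ref{crit}.

{\it Step~4. The identity~\eqref{x0}.} Since $\rho(x_0)=0$, we have $\gamma_{N-1}=v^2y$ for some $y\in k^{2N-2}(G)$. This class is primitive by~\eqref{gamma}, hence zero by Lemma~\ref{top}. In other words,
$$(1+c_0)\,x_0=v\sum_{0<a<b,\ a+b=N-1}x_{2a}x_{2b}.$$
It remains to multiply by $1+c_0$, whose square is $1$.
\end{proof}

\subsection{Comparison with the algebraic Morava K-theory}

Let $m\geq2$ be arbitrary, and let $B\subseteq K^*(G)$ be the central subalgebra generated by the $x_j$ with $j$ even. Since $\chi(0)=1+c_0$ is invertible, there are unique classes $e_i\in B$ of degree $2i$, $0<i<N$, with
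\begin{equation}\label{factor}
\chi(T)\equiv\prod_{r=0}^{N-2}\big(1+v\,e_{N-1-r}\,T^r\big)\pmod{T^{N-1}}.
\end{equation}
Each $e_i$ is a polynomial over $\F[v]$ in $x_{2i},x_{2i+2},\ldots$, without constant term and congruent to $x_{2i}$ modulo $v$. So $\iota^*e_i=h^i$, and $e_i=0$ for $2i\geq m$. We put $e_i=0$ for $i\geq N$ and, as in~\cite{GLPS2}, write $\langle r\rangle=N-1-r$.

\begin{prop}\label{even}
The square-free monomials in the $e_i$ with $2i\in J$ form a basis of $B$, and $e_i^2=e_{2i}$. The classes $e_{\langle r\rangle}$ with $r$ odd are primitive, $\widetilde\Delta e_{\langle0\rangle}=v\,e_{\langle0\rangle}'e_{\langle0\rangle}''$, and for $0<2r<N$
\begin{equation}\label{carry}
\widetilde\Delta e_{\langle2r\rangle}=v\,e_{\langle r\rangle}'e_{\langle r\rangle}''+v\,\big(e_{\langle r\rangle}'+e_{\langle r\rangle}''\big)\,\widetilde\Delta e_{\langle r\rangle}.
\end{equation}
For $m\geq3$, the class $e_1$ is the first Chern class of the line bundle $\mathcal L=\Spin(m)\times_{\pm1}\mathbb C$ over $\SO(m)$.
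\end{prop}

\begin{proof}
By~\eqref{small} we have $\chi^2\equiv1$ modulo $T^N$, whence $e_{\langle r\rangle}^2=0$ for $2r<N$. In characteristic $2$, commuting elements $a_1,a_2,a_3$ of square zero satisfy
$$(1+a_1)(1+a_2)(1+a_3)=(1+a_1+a_2+a_3)\big(1+a_1a_2+(a_1+a_2)a_3\big).$$
We bring $\Delta\chi=\chi'\chi''$ to the form~\eqref{factor} by applying this identity successively to the factors of exponent $r=1,2,\ldots$. At each stage there is one factor from $\chi'$, one from $\chi''$ and, for even $r$, one carried over from exponent $r/2$. This gives the stated co-products.

They show that $e_i^2$ is primitive, and that $e_{2i}$ is primitive. Both restrict to $h^{2i}$ on $P$, so they are equal by Lemma~\ref{crit}. Hence the square-free monomials in the $e_i$ span $B$. By Proposition~\ref{basis} their number is at most $\rk B$, so they form a basis.

Let $\lambda$ be the first Chern class of $\mathcal L$. The bundle $\mathcal L$ is multiplicative and has trivial square. So $\lambda^N=0$, and $\widetilde\Delta\lambda=v(\lambda'\lambda'')^{N/2}$ by (K3). By what we have just proved, the same formula holds for $e_1$. Since $\iota$ is an isomorphism on fundamental groups, $\iota^*\lambda=h=\iota^*e_1$. Thus all $\iota_s^*$ kill $\lambda-e_1$, and Lemma~\ref{crit} gives $\lambda=e_1$.
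\end{proof}

Unfolding the recursion~\eqref{carry} gives the formula of~\cite[Theorem~3.1]{GLPS2}. So the Hopf algebra $B$ is isomorphic, with doubled grading, to the algebraic Morava K-theory of $\SO_m$.

\section{Spinor groups}\label{s4}

\subsection{Statement of results}

\begin{tm}\label{spin}
Let $m\geq3$.
\begin{enumerate}
\item If $m>N$, the covering map induces an isomorphism
$$K^*(\SO(m))/(e_1)\cong K^*(\Spin(m))$$
of algebras and co-algebras, compatible with $Q$. Here $e_1$ is defined by~\eqref{factor}.
\item If $m\leq N$, then $K^*(\Spin(m))\cong H^*(\Spin(m))\otimes_{\F}K^*$ as an algebra and a co-algebra, and $Q=0$.
\end{enumerate}
\end{tm}

For the Hopf algebra $H^*(\Spin(m))$ see~\cite{IKT,MZ}. In ordinary cohomology the pull-back from $\SO(m)$ to $\Spin(m)$ is never surjective, in contrast with part~(1).

\begin{Ex}
For $n=1$ we have $e_1=x_2$, and $K^*(\Spin(m))$ is an exterior algebra on primitive generators, in agreement with~\cite{Hod}. For $n=2$ the ring $K^*(\Spin(7))$ is commutative and is generated by $x_1,x_3,x_5$, subject to $x_1^2=x_3^4=x_5^2=0$. Each of these generators satisfies $\widetilde\Delta x_j=v\,x_3^2\otimes x_j$.
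\end{Ex}

\subsection{Proof of Theorem~\ref{spin}}

The circle bundle of $\mathcal L$ is
$$\pi\colon\Spin^c(m)=\Spin(m)\times_{\pm1}S^1\longrightarrow G.$$
The projection $\Spin^c(m)\to S^1/{\pm1}$ is a principal bundle over a circle with connected structure group $\Spin(m)$. So $\Spin^c(m)\cong\Spin(m)\times S^1$ as a space. The Gysin sequence of $\pi$ gives an exact sequence of $K^*(G)$-modules
\begin{equation}\label{gysin}
0\to K^*(G)/(e_1)\xrightarrow{\ \pi^*\ }K^*(\Spin^c(m))\xrightarrow{\ \pi_*\ }\mathrm{Ann}(e_1)\to0.
\end{equation}
Its outer terms have the same rank. Therefore
\begin{equation}\label{rank}
\rk K^*(\Spin(m))=\rk K^*(G)/(e_1).
\end{equation}

{\bf Case~1: $m>N$.} Let $s\in K^1(\Spin^c(m))$ be the pull-back of the generator from $S^1/{\pm1}$. The bundle $\pi$ is induced from the circle bundle $S^\infty\times_{\pm1}S^1\to\RP^\infty$, whose total space is homotopy equivalent to $S^1/{\pm1}$. We have $K^*(\RP^\infty)=K^*[h]/(h^N)$. So the Gysin sequence of this universal bundle sends the generator to a non-zero class of degree $0$ annihilated by $h$, that is, to $vh^{N-1}$. Thus $\pi_*s=v\,e_1^{N-1}$.

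Since $m>N$, the classes $e_1,e_2,e_4,\ldots,e_{N/2}$ are all among the generators in Proposition~\ref{even}. So $B$ is free over $K^*[e_1]/(e_1^N)$. The same is true of $K^*(G)$, which is free over $B$. Hence $\mathrm{Ann}(e_1)$ is generated by $\pi_*s$, and by~\eqref{gysin} the module $K^*(\Spin^c(m))$ is generated by $1$ and $s$.

The restriction from $\Spin^c(m)$ to $\Spin(m)$ is surjective and kills $s$. So the map $K^*(G)/(e_1)\to K^*(\Spin(m))$ is surjective, and it is bijective by~\eqref{rank}. It is induced by a group homomorphism, so it respects all the structures.

\medskip
{\bf Case~2: $m\leq N$.} Let $d+1$ be the least power of $2$ with $d+1\geq m$, so that $d<N$. We recall from~\cite{Borel,IKT} that
$$H^*(\Spin(m))=C\otimes\Lambda(\overline w)$$
as an algebra, where $C=H^*(G)/(\bx_1)$ is the image of $H^*(G)$ and $\overline w$ has degree $d$.

In the present range $c_r=0$ for $2r<N$, so $e_1=x_2$. By Corollary~\ref{ranges} and~\eqref{rank},
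$$\rk K^*(\Spin(m))=2\dim C=\dim H^*(\Spin(m)).$$
So the Atiyah--Hirzebruch spectral sequence collapses for $K$, and hence for $k$. The same holds for $G$. Thus $k^*(G)$ and $R=k^*(\Spin(m))$ are free $\F[v]$-modules, they reduce to the mod $2$ cohomology, and they inherit the co-multiplication. The identities of Theorem~\ref{main} then hold already in $k^*(G)$.

Filter the co-algebra $H^*(\Spin(m))$ by the sub-co-algebra $C$. The associated graded co-algebra is exterior on primitive generators of degree at most $d$, so its cobar cohomology is polynomial on these generators. It follows that $H^*(\Spin(m))$ has the following two properties:
\begin{enumerate}
\item[(a)] it has no non-zero primitive elements of degree greater than $d$;
\item[(b)] every cobar $2$-cocycle of degree greater than $2d$ is a coboundary.
\end{enumerate}
Dividing by the largest possible power of $v$, we see that (a) also holds for $R$.

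The image of $x_1$ in $R$ is primitive and divisible by $v$, so it is zero by (a). Hence $C[v]$ embeds into $R$ as an algebra and a co-algebra, and $Q$ vanishes on it.

For degree reasons $\theta=\widetilde\Delta\overline w$ lies in $C\otimes C$, so we may regard it as a cobar cocycle of $R$. Let $w\in R$ be a reduced lift of $\overline w$, and write $\widetilde\Delta w-\theta=v^i\psi$ with $i\geq1$. Then $\psi$ is a cocycle of degree at least $d+2N-2>2d$. By (b) we can change $w$ by a multiple of $v^i$ so as to increase $i$. The degree of a non-zero $\psi$ is bounded by $2\dim G$, so after finitely many steps $\widetilde\Delta w=\theta$.

Now $Qw$ is primitive, hence zero by (a). So $Q=0$ on $R$, and all classes on $\Spin(m)\times\Spin(m)$ commute. Therefore $\widetilde\Delta(w^2)=\theta^2$. This element of $C\otimes C$ is zero, since $\overline w^{\,2}=0$, and (a) gives $w^2=0$. Thus $\overline w\mapsto w$ extends the embedding of $C[v]$ to an isomorphism $H^*(\Spin(m))[v]\cong R$ of algebras and co-algebras. Inverting $v$ finishes the proof.\qed

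\begin{thebibliography}{GLPS25}

\bibitem[Bor54]{Borel} A.~Borel, {\it Sur l'homologie et la cohomologie des groupes de Lie compacts connexes}, Amer. J. Math. {\bf 76} (1954).

\bibitem[Bot58]{Bott} R.~Bott, {\it The space of loops on a Lie group}, Michigan Math. J. {\bf 5} (1958).

\bibitem[GLPS24]{GLPS1} N.~Geldhauser, A.~Lavrenov, V.~Petrov, P.~Sechin, {\it Morava K-theory of orthogonal groups and motives of projective quadrics}, Adv. Math. (2024); arXiv:2011.14720.

\bibitem[GLPS25]{GLPS2} N.~Geldhauser, A.~Lavrenov, V.~Petrov, P.~Sechin, {\it Morava $J$-invariant}, Forum Math. Sigma {\bf 13} (2025), e104; arXiv:2409.14099.

\bibitem[Hat02]{Hat} A.~Hatcher, {\it Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Hod67]{Hod} L.~Hodgkin, {\it On the K-theory of Lie groups}, Topology {\bf 6} (1967).

\bibitem[HMNS98]{HMNS} J.~Hunton, M.~Mimura, T.~Nishimoto, B.~Schuster, {\it Higher $v_n$ torsion in Lie groups}, J. Math. Soc. Japan {\bf 50} (1998).

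\bibitem[IKT76]{IKT} K.~Ishitoya, A.~Kono, H.~Toda, {\it Hopf algebra structure of mod $2$ cohomology of simple Lie groups}, Publ. Res. Inst. Math. Sci. {\bf 12} (1976).

\bibitem[KLW04]{KLW} N.~Kitchloo, G.~Laures, W.\,S.~Wilson, {\it The Morava K-theory of spaces related to $BO$}, Adv. Math. {\bf 189} (2004), 192--236.

\bibitem[MZ77]{MZ} J.\,P.~May, A.~Zabrodsky, {\it $H^*\mathrm{Spin}(n)$ as a Hopf algebra}, J. Pure Appl. Algebra {\bf 10} (1977).

\bibitem[MN02]{MN} M.~Mimura, T.~Nishimoto, {\it Hopf algebra structure of Morava K-theory of the exceptional Lie groups}, Contemp. Math. {\bf 293} (2002).

\bibitem[Nis01]{Nis} T.~Nishimoto, {\it Higher torsion in the Morava K-theory of $SO(m)$ and $Spin(m)$}, J. Math. Soc. Japan {\bf 53} (2001).

\bibitem[PS21]{PS} V.~Petrov, N.~Semenov, {\it Hopf-theoretic approach to motives of twisted flag varieties}, Compos. Math. {\bf 157} (2021); arXiv:1908.08770.

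\bibitem[Rao90]{R90} V.\,K.~Rao, {\it On the Morava K-theories of $SO(2n+1)$}, Proc. Amer. Math. Soc. {\bf 108} (1990).

\bibitem[Rao93]{R93} V.\,K.~Rao, {\it $\mathrm{Spin}(n)$ is not homotopy nilpotent for $n\geq7$}, Topology {\bf 32} (1993).

\bibitem[Rao97]{R97} V.\,K.~Rao, {\it Towards the algebra structure of the Morava K-theory of the orthogonal groups}, Manuscripta Math. {\bf 94} (1997).

\bibitem[Rav86]{Rav} D.\,C.~Ravenel, {\it Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Str99]{Str} N.\,P.~Strickland, {\it Products on $MU$-modules}, Trans. Amer. Math. Soc. {\bf 351} (1999).

\bibitem[W\"ur86]{Wue} U.~W\"urgler, {\it Commutative ring-spectra of characteristic $2$}, Comment. Math. Helv. {\bf 61} (1986).

\end{thebibliography}

\end{document}
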